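\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[]{Maximizing Neumann fundamental tones of convex domains with given circumradius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric, free membrane, circumradius.}
\subjclass[2020]{Primary 35P15. Secondary 52A40}

\begin{abstract}
We prove that the equilateral triangle uniquely maximizes the first nonzero Neumann eigenvalue of the Laplacian among all convex plane domains of given circumradius.

This strengthens the inequalities of Laugesen and Siudeja for triangles, and extends their sum-of-squares bound from a triangle to every convex domain containing it.
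\end{abstract}

\maketitle

\section{\bf Introduction}

The first nonzero Neumann eigenvalue $\mu_1$ of a plane domain sets the lowest pitch of a free membrane, and the slowest rate at which heat evens out in an insulated region. Large domains have small $\mu_1$, and each way of measuring size gives its own extremal problem. Szeg\H{o} \cite{S54} and Weinberger \cite{W56} showed that the disk is the maximizer for given area. Among convex domains of given diameter there is no maximizer, and the sharp bound of Cheng \cite{C75} is approached by collapsing domains.

Laugesen and Siudeja \cite{LS09} studied triangles. Writing $S^2$ for the sum of the squared side lengths, they proved that
\[
\text{$\mu_1S^2$ is maximal among triangles for the equilateral one,}
\]
and they deduced the corresponding results for perimeter and area.

We show that the equilateral triangle remains the maximizer in a much larger class, and under a stronger normalization. Let $R$ be the circumradius, meaning the radius of the smallest disk containing the domain. Then
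\[
\text{$\mu_1R^2$ is maximal among \emph{all convex domains} for the equilateral triangle.}
\]
Every triangle has $S^2\le 9R^2$, so the earlier theorem follows. More generally, the bound on $\mu_1S^2$ holds with $S^2$ formed from any three points of a convex domain. It is thus a three-point counterpart of Cheng's two-point inequality.

The proof starts from a triangle whose vertices lie on the smallest enclosing circle. On this triangle we use the two kinds of trial function found in \cite{LS09}: transplanted eigenfunctions of the equilateral triangle, and linear functions. The rest of the domain consists of three caps. We continue the trial functions into the caps as constants along perpendiculars to the sides. (Continuation by constants goes back to Weinberger \cite{W56}, and is used in a strip in \cite{HLL}.) The integrals over a cap then depend linearly on its height function, which is concave and hence a superposition of tent functions. Only one parameter is left for each side, namely the position of the peak of the tent. The resulting estimates can be checked with a pocket calculator.

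The results of \cite{LS09} have been developed in several other directions. Dai and Sun \cite{DS} proved the conjectures made there on the harmonic and geometric means of two eigenvalues of a triangle. Under area normalization, Endo and Osting \cite{EO} treated convex quadrilaterals, and Luo and Xie \cite{LX} treated polygons with any number of sides. The perimeter bound is known for convex domains with two axes of symmetry \cite{HLL} and for parallelograms \cite{HLL,LR}. Cheng's bound was extended to higher eigenvalues by Kr\"oger \cite{K99}, and given a remainder term by Bucur, Gentile and Henrot \cite{BGH}. We are not aware of an earlier sharp upper bound for $\mu_1$ in terms of the circumradius.

\section{\bf Notation}

Throughout, $\Omega$ is a bounded convex plane domain with area $|\Omega|$, perimeter $L$, diameter $D$ and circumradius $R$. Its \textbf{fundamental tone} $\mu_1$ is the largest constant such that
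\begin{equation}\label{poincare}
\int_\Omega|\nabla v|^2\,dA\ \ge\ \mu_1\Big(\int_\Omega|v|^2\,dA-\frac1{|\Omega|}\Big|\int_\Omega v\,dA\Big|^2\Big)
\end{equation}
for all $v\in H^1(\Omega)$. Adding over components shows that \eqref{poincare} holds for vector-valued $v$ too. We put
\[
\Lambda=\frac{16\pi^2}{27}\simeq5.84865 .
\]
This is the fundamental tone of the equilateral triangle with $R=1$, whose sides have length $\sqrt3$; see \cite[\S4]{LS09}.

Let $j_{0,1}\simeq2.404826$ and $j'_{1,1}\simeq1.841184$ be the first positive roots of $J_0$ and $J_1'$. We use two classical inequalities:
\begin{align}
\mu_1|\Omega|&\le\pi(j'_{1,1})^2 &&\text{(Szeg\H{o}--Weinberger \cite{S54,W56}),}\label{SW}\\
\mu_1D^2&\le4j_{0,1}^2 &&\text{(Cheng \cite{C75}; see also \cite[Corollary 2.1]{BB}).}\label{cheng}
\end{align}

\section{\bf Upper bounds on the fundamental tone}

Inequality \eqref{cheng} and Jung's inequality $3R^2\le D^2$ give $\mu_1R^2\le4j_{0,1}^2/3\simeq7.71$. Our theorem finds the best constant.

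\begin{theorem}\label{main}
For all bounded convex plane domains,
\[
\mu_1R^2\le\frac{16\pi^2}{27},
\]
with equality if and only if the domain is an equilateral triangle.
\end{theorem}

This estimate is better than \eqref{cheng} whenever $D\le1.988R$. The equilateral triangle wins only narrowly. Obtuse isosceles triangles collapsing to a segment have $\mu_1R^2\to j_{0,1}^2\simeq5.783$ (see \cite[\S3]{LS09}), which is within $1.2\%$ of the maximum.

\begin{corollary}\label{three}
Let $z_1,z_2,z_3$ be any points in the closure of a bounded convex plane domain. Then
\[
\mu_1\cdot\big(|z_1-z_2|^2+|z_2-z_3|^2+|z_3-z_1|^2\big)\le\frac{16\pi^2}{3},
\]
with equality if and only if the domain is an equilateral triangle with vertices $z_1,z_2,z_3$.
\end{corollary}

When the domain is the triangle $z_1z_2z_3$ itself, the corollary is the main theorem of Laugesen and Siudeja \cite[Theorem 3.1]{LS09}. Their perimeter and area bounds follow from it, since $12\sqrt3\,|\Omega|\le L^2\le3S^2$ for triangles. Theorem~\ref{main} is strictly stronger for every non-equilateral triangle, because there $S^2<9R^2$.

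Neumann eigenvalues are not monotone under inclusion. Nevertheless, Corollary~\ref{three} shows that an equilateral triangle has larger fundamental tone than every other convex domain containing it. This solves, for an equilateral obstacle and the first eigenvalue, the maximization problem among convex supersets studied in \cite{CFHLLS}.

\section{\bf Trial functions on a triangle}\label{triangle}

\subsection{Shape parameters}
Let $T$ be a triangle with its vertices on the unit circle. Write $l_1\ge l_2\ge l_3$ for its sides, $\alpha_1\ge\alpha_2\ge\alpha_3$ for the opposite angles, and $S^2=l_1^2+l_2^2+l_3^2$. Define
\[
\kappa=\frac9{S^2},\qquad\eta_j=\frac{3l_j^2}{S^2}-1,\qquad\rho_j=\frac3{l_j^2}=\frac{\kappa}{1+\eta_j},
\]
and
\[
\e=\sqrt{\tfrac23(\eta_1^2+\eta_2^2+\eta_3^2)},\qquad h=\sqrt{1-\e^2}.
\]
The parameter $\e$ vanishes only for the equilateral triangle. (It is the anisotropy parameter of \cite{DS}.) Since $\sum\eta_j=0$, we have $|\eta_j|\le\e$ and $\eta_1\ge\e/2$. Heron's formula and the law of cosines give
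\begin{equation}\label{area}
|T|=\frac{S^2h}{4\sqrt3}=\frac{3\sqrt3\,h}{4\kappa},\qquad\cot\alpha_j=\frac{1-2\eta_j}{\sqrt3\,h}.
\end{equation}
Since $l_j=2\sin\alpha_j$, it follows that
\begin{equation}\label{rho}
\rho_j=\frac{3}{4\sin^2\alpha_j}=\frac34+\frac{(1/2-\eta_j)^2}{h^2}.
\end{equation}

\subsection{Transplanted eigenfunctions and linear functions}
Choose any side as the base, and drop the index from its parameters $\eta,\rho$. Use similarity coordinates $(x,y)$ in which the vertices are $(\pm1,0)$ and $(a,b)$, with $b>0$. Put $q=a^2+b^2+3$. Then $\eta=6/q-1$, and the matrix
\[
Z=\begin{pmatrix}\eta&\zeta\\ \zeta&-\eta\end{pmatrix},\qquad\zeta=\frac{2\sqrt3\,a}{q},
\]
has eigenvalues $\pm\e$. We write $\xi\in[-1,1]$ for the coordinate $x$ along the base. Gradients and areas always refer to the original scale of $T$.

Let $u_1,u_2$ be the antisymmetric and symmetric fundamental modes of the equilateral triangle, carried to $T$ by an affine map as in \cite[\S4]{LS09}. They have mean value zero. On the base they equal
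\begin{equation}\label{trace}
u_1=2\sin\varphi+\sin2\varphi,\qquad u_2=\cos2\varphi-2\cos\varphi,\qquad\text{where }\varphi=\frac{\pi\xi}3 .
\end{equation}
In our notation, the integrals in \cite[\S4.1 and formula (4.2)]{LS09} read
\begin{equation}\label{umatrix}
\frac1{|T|}\int_Tu_iu_j\,dA=\frac32\delta_{ij},\qquad\frac1{|T|}\int_T\nabla u_i\cdot\nabla u_j\,dA=\frac{3\Lambda\kappa}{2h^2}(I-\beta Z)_{ij},
\end{equation}
where $\beta=243/(32\pi^2)>0.7694$.

The linear functions $f_1=\sqrt6\,(x-ay/b)$ and $f_2=\sqrt2\,(3y/b-1)$ also have mean value zero. On the base they equal $\sqrt6\,\xi$ and $-\sqrt2$. Direct calculation gives
\begin{equation}\label{fmatrix}
\frac1{|T|}\int_Tf_if_j\,dA=\delta_{ij},\qquad\frac1{|T|}\int_T\nabla f_i\cdot\nabla f_j\,dA=\frac{8\kappa}{h^2}(I-Z)_{ij}.
\end{equation}

A change of base replaces each of the pairs $(u_1,u_2)$ and $(f_1,f_2)$ by an orthogonal transform of itself, because symmetries of the equilateral triangle preserve its eigenspaces.

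When $\e>0$, let $(x_1,x_2)$ be an eigenvector of $Z$ with eigenvalue $\e$ and length $\sqrt2$. Then
\begin{equation}\label{c}
x_1^2=1+c,\qquad x_2^2=1-c,\qquad\text{where }c=\eta/\e\in[-1,1].
\end{equation}
Define
\[
u_*=x_1u_1+x_2u_2,\qquad f_*=x_1f_1+x_2f_2 .
\]
These functions minimize the Rayleigh quotient on their respective spans. Hence, up to sign, they do not depend on the choice of base, and \eqref{c} may be used on each of the three sides.

\section{\bf Extending trial functions to a convex domain}\label{extend}

In this section we assume
\begin{equation}\label{hyp}
R=1\qquad\text{and}\qquad\mu_1\ge\Lambda ,
\end{equation}
and take the smallest enclosing circle to be the unit circle.

\begin{lemma}\label{shape}
The domain $\Omega$ contains a triangle $T$ whose vertices lie on the unit circle and whose angles are all less than $84^\circ$. Further, $|\Omega|<1.821$, and
\begin{equation}\label{bounds}
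\kappa\le1+\frac{\e^2}{4(1-\e)},\qquad\kappa\le1.1377-0.0697h,\qquad\frac{|T|}{|\Omega|}\ge\frac{0.7133\,h}{\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The origin lies in the convex hull of at most three points at which $\overline\Omega$ touches the circle. By \eqref{cheng} and \eqref{hyp} we have $D^2<3.9553$, so no two such points are antipodal. Hence there are three of them, and they span an acute triangle $T\subset\Omega$. The bound $l_j^2<3.9553$ gives $\sin^2\alpha_j<0.9889<\sin^284^\circ$. It also gives $\rho_j>\frac34+0.092^2$. As $T$ is acute, \eqref{area} and \eqref{rho} now imply $\eta_j<\frac12-0.092h$.

Consider the function
\[
\Phi(\eta)=(1+\eta)\Big(\frac34+\frac{(1/2-\eta)^2}{h^2}\Big)=\frac{1+\eta^3-\frac34\e^2(1+\eta)}{h^2},
\]
which increases for $\eta\ge\e/2$. We have $\kappa=\Phi(\eta_1)$ by \eqref{rho}. Therefore $\kappa\le\Phi(\e)$ and $\kappa\le\Phi(\frac12-0.092h)$, which yield the first two bounds in \eqref{bounds}. Lastly, \eqref{SW} gives $|\Omega|<1.821$, and then the third bound follows from \eqref{area}.
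\end{proof}

For $-1<\sigma<1$, the \emph{tent} with peak at $\sigma$ is
\[
g_\sigma(\xi)=\tfrac12\big(1+\min(\xi,\sigma)\big)\big(1-\max(\xi,\sigma)\big).
\]
It is the Green function of $-d^2/d\xi^2$ on $(-1,1)$. Write $\av{\cdot}$ for the average with weight $g_\sigma$. Then
\begin{equation}\label{tent}
\av{F''}=\frac{(1-\sigma)F(-1)+(1+\sigma)F(1)-2F(\sigma)}{1-\sigma^2}.
\end{equation}

Let $v$ be a nonzero smooth function on $\overline T$, scalar or vector-valued, with mean value zero. Fix $r\in(0,1)$ with $r\le|T|/|\Omega|$. Define
\[
N=\frac1{|T|}\int_T|v|^2\,dA,\qquad\Theta=\frac{\int_T|\nabla v|^2\,dA}{\Lambda\int_T|v|^2\,dA},\qquad\Sigma=N(1-\Theta)\frac r{1-r}.
\]
For each side of $T$ and each $\sigma$, define
\begin{equation}\label{G}
G=\frac{9\rho}{4\pi^2}\av{|v'|^2}-\av{|v|^2}+(1-r)|\av v|^2 ,
\end{equation}
where $v$ is restricted to that side and $v'=dv/d\xi$. Regarded as a function of $\rho$ and $r$, the quantity $G$ is nondecreasing in $\rho$ and nonincreasing in $r$.

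\begin{lemma}\label{extension}
Suppose $\Theta\le1$, and $G<\Sigma$ for all three sides and all $\sigma$. Then $\Omega=T$ and $\Theta=1$.
\end{lemma}

\begin{proof}
Each side of $T$ cuts a cap, possibly empty, from $\Omega$. The cap lies in a circular segment that is smaller than a half-disk, since $T$ is acute. So the cap is the region between the side and the graph of a concave function $V\ge0$ that vanishes at both ends. We have $V=\int g_\sigma\,(-V'')(d\sigma)$, and $-V''$ is a nonnegative measure. Consequently there is a nonnegative measure $\nu$ on the pairs (side, $\sigma$) such that
\[
\int_{\Omega\setminus T}F\,dA=\int\av F\,d\nu
\]
whenever $F$ is constant, in each cap, along perpendiculars to the side. The total mass of $\nu$ is $M=|\Omega|-|T|$.

Extend $v$ to the caps as a constant along these perpendiculars. The extension belongs to $H^1(\Omega)$. In the cap over a side of length $l$ it satisfies
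\[
\frac{|\nabla v|^2}{\Lambda}=\frac{4|v'|^2}{\Lambda l^2}=\frac{9\rho}{4\pi^2}|v'|^2 .
\]
Since $v$ has mean value zero on $T$, Cauchy--Schwarz gives
\[
\frac1{|\Omega|}\Big|\int_\Omega v\,dA\Big|^2\le\frac M{|\Omega|}\int|\av v|^2\,d\nu\le(1-r)\int|\av v|^2\,d\nu .
\]
Inserting $v$ into \eqref{poincare} and using $\mu_1\ge\Lambda$, we obtain
\[
|T|N(1-\Theta)\le\int G\,d\nu .
\]
If $M>0$, then the right side is less than $M\Sigma$. But $M\le|T|(1-r)/r$, so $M\Sigma\le|T|N(1-\Theta)$, a contradiction. Hence $M=0$, and the displayed inequality forces $\Theta=1$.
\end{proof}

The next lemma bounds $G$ on the base, uniformly in $\sigma$.

\begin{lemma}\label{sides}
Let $x_1,x_2$ be real numbers.

\noindent{\rm(a)} If $v=x_1f_1+x_2f_2$, then
\[
G\le(1.368\rho-1)\,x_1^2-\frac{2r}{1+2r}\,x_2^2 .
\]
{\rm(b)} If $v=x_1u_1+x_2u_2$, with $r\ge0.57$ and $0.75\le\rho\le2.2$, then
\[
G\le(2.745\rho-2.059)\,x_1^2-(0.11\rho+0.33)\,x_2^2 .
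\]
{\rm(c)} If $v=(u_1,u_2)$ and $r\ge0.57$, then
\[
G\le2.811\rho-3.378+1.3(1-r).
\]
\end{lemma}

\section{\bf Proof of Lemma \ref{sides}}

Write $\tau=\sigma^2$.

\subsection*{Part (a)}
Formula \eqref{tent} gives $\av\xi=\sigma/3$ and $\av{\xi^2}=(1+\tau)/6$. With $p=\sigma x_1/\sqrt3$, we find
\[
G=\Big(\frac{27\rho}{2\pi^2}-1\Big)x_1^2-p^2-2r(p-x_2)^2 .
\]
Now $27/(2\pi^2)<1.368$, and the minimum of $p^2+2r(p-x_2)^2$ over all $p$ is $2rx_2^2/(1+2r)$.

\subsection*{Part (b)}
We may take $r=0.57$. Both sides of the inequality are affine in $\rho$, so it suffices to treat $\rho=0.75$ and $\rho=2.2$.

For $m=1,2,3,4$ put $z=m\pi/3$. By \eqref{tent},
\[
X_m=\av{\cos m\varphi}=\frac{2(\cos z\sigma-\cos z)}{z^2(1-\tau)},\quad Y_m=\av{\sin m\varphi}=\frac{2(\sin z\sigma-\sigma\sin z)}{z^2(1-\tau)} .
\]
Changing the sign of $x_2$ does not affect the claim, so we work with the pair $(u_1,-u_2)$. Substituting \eqref{trace} into \eqref{G} shows that $G$ is the quadratic form of the symmetric matrix $\rho E-P$, where
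\begin{align*}
E_{11}&=1+X_1+\tfrac12X_2+X_3+\tfrac12X_4,\\
E_{22}&=1-X_1-\tfrac12X_2+X_3-\tfrac12X_4,\\
E_{12}&=Y_1-\tfrac12Y_2+\tfrac12Y_4,\\
P_{11}&=\tfrac52+2X_1-2X_2-2X_3-\tfrac12X_4-0.43(2Y_1+Y_2)^2,\\
P_{22}&=\tfrac52-2X_1+2X_2-2X_3+\tfrac12X_4-0.43(2X_1-X_2)^2,\\
P_{12}&=2Y_1+2Y_2-\tfrac12Y_4-0.43(2Y_1+Y_2)(2X_1-X_2).
\end{align*}

The functions $X_m$ and $Y_m/\sigma$ are entire in $\tau$. Their coefficients of $\tau^k$ are, respectively,
\begin{equation}\label{series}
2\sum_{n>k}\frac{(-1)^{n+1}z^{2n-2}}{(2n)!}\qquad\text{and}\qquad2\sum_{n>k}\frac{(-1)^{n+1}z^{2n-1}}{(2n+1)!}.
\end{equation}
In particular,
\begin{equation}\label{means}
\begin{split}
2X_1-X_2&=1.13986+0.13986\tau-0.04291\tau^2+0.00386\tau^3-\cdots,\\
(2Y_1+Y_2)/\sigma&=1.22091-0.17536\tau+0.01604\tau^2-0.00095\tau^3+\cdots .
\end{split}
\end{equation}
The Taylor coefficients of the matrix entries, rounded to four places, are as follows.
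\[
\begin{array}{c|rrrrrr}
&1&\tau&\tau^2&\tau^3&\tau^4&\tau^5\\\hline
E_{11}&2.7446&-1.2554&0.5723&-0.1559&0.0279&-0.0035\\
E_{22}&0.0659&0.0659&-0.1168&0.0702&-0.0182&0.0028\\
E_{12}/\sigma&0.3385&-0.3597&0.1954&-0.0530&0.0089&-0.0010\\
P_{11}&2.0599&1.4189&-0.6803&0.1745&-0.0297&0.0036\\
P_{22}&0.7603&0.1819&-0.0129&-0.0318&0.0126&-0.0023\\
P_{12}/\sigma&0.8945&0.1091&-0.1461&0.0458&-0.0081&0.0010
\end{array}
\]
For $k\ge1$, each sum in \eqref{series} is alternating and is bounded by its first term. Hence the coefficients beyond $\tau^5$ have absolute sum below $0.00073$ when $m=4$, and below $0.00003$ when $m\le3$. For the three products in $P$, the corresponding sum is below $0.0001$. So in every row of the table, the omitted coefficients and the rounding errors together have absolute sum less than $0.0008$.

Define
\begin{gather*}
\mathsf A=\frac{\rho\big(E_{11}(0)-E_{11}\big)+P_{11}-P_{11}(0)}{\tau},\qquad\mathsf C=\frac{P_{12}-\rho E_{12}}{\sigma},\\
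\mathsf B=P_{22}-\rho E_{22}-0.11\rho-0.33 .
\end{gather*}
Since $E_{11}(0)<2.745$ and $P_{11}(0)>2.059$, the right side of (b) exceeds $G$ by at least
\[
\mathsf A(\sigma x_1)^2+2\mathsf C(\sigma x_1)x_2+\mathsf Bx_2^2 .
\]
It remains to show that $\left(\begin{smallmatrix}\mathsf A&\mathsf C\\\mathsf C&\mathsf B\end{smallmatrix}\right)$ is positive definite for $0\le\tau\le1$.

The table approximates $\mathsf A,\mathsf B,\mathsf C$ by polynomials of degree at most $5$, with errors below $3.2\times0.0008$. Write each polynomial in Bernstein form:
\[
\sum_{k=0}^5a_k\tau^k=\sum_{j=0}^5b_j\binom5j\tau^j(1-\tau)^{5-j},\qquad b_j=\sum_{k\le j}a_k\binom jk\Big/\binom5k .
\]
Rounded to three places, the coefficients are:
\[
\begin{array}{cc|cccccc}
&&b_0&b_1&b_2&b_3&b_4&b_5\\\hline
&\mathsf A&2.360&2.139&1.946&1.777&1.629&1.498\\
\rho=0.75&\mathsf B&0.298&0.325&0.359&0.392&0.421&0.443\\
&\mathsf C&0.641&0.716&0.763&0.789&0.799&0.799\\\hline
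&\mathsf A&4.181&3.793&3.457&3.163&2.906&2.679\\
\rho=2.2&\mathsf B&0.043&0.051&0.082&0.120&0.155&0.182\\
&\mathsf C&0.150&0.330&0.452&0.534&0.584&0.612
\end{array}
\]
Thus for each $\tau$, the triple $(\mathsf A,\mathsf B,\mathsf C)$ lies within $0.004$, entry by entry, of a convex combination of the six columns. Each of the twelve columns satisfies
\[
(\mathsf A-0.004)(\mathsf B-0.004)>(\mathsf C+0.004)^2 .
\]
The positive definite matrices form a convex set, and so (b) is proved.

\subsection*{Part (c)}
Here
\[
G=\rho(2+2X_3)-5+4X_3+(1-r)\big[(2X_1-X_2)^2+(2Y_1+Y_2)^2\big].
\]
The product formula for the cosine gives $0\le\cos(\pi\sigma/2)\le1-\tau$, and so
\[
X_3=\frac{4\cos^2(\pi\sigma/2)}{\pi^2(1-\tau)}\le\frac4{\pi^2}(1-\tau).
\]
The series \eqref{means} alternate with decreasing terms after the constant term. Hence the square bracket is at most
\[
(1.14+0.14\tau)^2+1.222^2\tau\le1.3+1.84\tau .
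\]
Because $1.84(1-r)<16/\pi^2$, we conclude
\[
G\le\Big(2+\frac8{\pi^2}\Big)\rho-5+\frac{16}{\pi^2}+1.3(1-r),
\]
which implies (c).

\section{\bf Proof of Theorem \ref{main} and Corollary \ref{three}}

Equilateral triangles give equality in the theorem. By scaling, it suffices to assume \eqref{hyp} and prove that $\Omega$ is an equilateral triangle. Let $T$ be the triangle from Lemma~\ref{shape}. We divide into four cases according to the size of $\e$, and in each case we apply Lemma~\ref{extension}.

We will need the inequality
\begin{equation}\label{amgm}
\frac{a+bc}{1+\delta c}-dc\le a+\frac1\delta\big(\sqrt{b-a\delta}-\sqrt d\,\big)^2,
\end{equation}
valid when $\delta>0$, $1+\delta c>0$, $b\ge a\delta$ and $d\ge0$. To prove it, put $s=1+\delta c$. The left side equals
\[
a+\frac1\delta\Big(b-a\delta+d-\frac{b-a\delta}s-ds\Big),
\]
and the arithmetic--geometric mean inequality applies to the last two terms.

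\subsection*{Case 1: $0\le\e\le1/3$}
Put $w=3\e$, and take the vector-valued trial function
\[
v=\big(\sqrt w\,u_*,\ \sqrt{1-w}\,u_1,\ \sqrt{1-w}\,u_2\big).
\]
The first component is omitted if $\e=0$. The values of $G$ are unaffected by an orthogonal transformation of $(u_1,u_2)$, so every side may be treated as the base.

By \eqref{bounds}, $\kappa\le t:=1+0.375\e^2$. Also $h\ge1-0.515\e^2$ in this range. Hence we may take
\[
r=0.7133(1-0.89\e^2)>0.6427 .
\]
From \eqref{umatrix} we get $N=3$ and
\[
\Theta=\frac{\kappa(1-3\beta\e^2)}{1-\e^2}\le(1+0.375\e^2)(1-1.308\e^2)\le1-0.933\e^2 .
\]
Therefore $\Sigma\ge5\e^2$.

On any side, increase $\rho$ to $t/(1+\eta)$, which lies in $[0.75,2.2]$. Add $w$ times part (b) of Lemma~\ref{sides} to $1-w$ times part (c). Using \eqref{c} and $wc=3\eta$, we obtain
\begin{align*}
G\le{}&\frac{t\,(2.811-0.176w+8.565\eta)}{1+\eta}-5.187\eta\\
&-2.389w-(1-w)(3.005-0.83\e^2).
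\end{align*}
Apply \eqref{amgm} to the first line, with $\delta=1$ and with $\eta$ in place of $c$. There $b-a=t(5.754+0.176w)$ lies in $[5.75,6.18]$ and $d=5.187$, so the squared term is less than $0.044$. Thus
\begin{align*}
G&\le-0.150+1.32\e+1.055\e^2+0.83\e^2(1-3\e)\\
&\le-0.136+1.32\e+1.06\e^2 .
\end{align*}
The last expression is less than $5\e^2$, since $1.32^2<4(3.94)(0.136)$. Lemma~\ref{extension} now gives $\Omega=T$ and $\Theta=1$. Hence $\e=0$, and $\Omega$ is equilateral.

\medskip
In the remaining cases we will find $\Theta<1$ and $G<\Sigma$, contradicting Lemma~\ref{extension}.

For Cases 2 and 3 we split the range of $\e$ into intervals $[\e_-,\e_+]$. On each interval, evaluating \eqref{bounds} at $\e_+$ gives constants $t\ge\kappa$ and $r\le0.7133h/t$. On any side of $T$ we have
\begin{equation}\label{rhobar}
\rho=\frac\kappa{1+\e c}\le\frac t{1+\delta c},
\end{equation}
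where $\delta=\e_-$ if $c\ge0$ and $\delta=\e_+$ if $c<0$. We increase $\rho$ to the right side of \eqref{rhobar} before using Lemma~\ref{sides}. The resulting bound on $G$ needs to be evaluated only at $\delta=\e_-$ and $\delta=\e_+$.

\subsection*{Case 2: $1/3\le\e\le1/2$}
Take $v=u_*$. Then $N=3$ and
\[
\Theta\le t\,\frac{1-0.7694\e}{1-\e^2}.
\]
The right side is convex in $\e$, so it is largest at an endpoint of the interval. In the table below $r>0.57$, and the right side of \eqref{rhobar} lies between $0.75$ and $2t<2.2$. Lemma~\ref{sides}(b) and \eqref{amgm} therefore give
\begin{align*}
G&\le\frac{t(2.635+2.855c)}{1+\delta c}-1.729c-2.389\\
&\le2.635t-2.389+\frac1\delta\Big(\sqrt{t(2.855-2.635\delta)}-\sqrt{1.729}\Big)^{2}.
\end{align*}
Evaluating these bounds, we find:
\[
\begin{array}{c|cc|ccc}
[\e_-,\e_+]&t&r&\Theta\le&G\le&\Sigma\ge\\\hline
[1/3,\,0.40]&1.067&0.612&0.8926&0.480&0.508\\
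{}[0.40,\,0.45]&1.076&0.591&0.8868&0.462&0.490\\
{}[0.45,\,0.50]&1.078&0.573&0.8844&0.454&0.465
\end{array}
\]
In every row $\Theta<1$ and $G<\Sigma$.

\subsection*{Case 3: $1/2\le\e\le0.82$}
Take $v=f_*$, and put $K=1.368t$ and $k=2r/(1+2r)$. By \eqref{fmatrix},
\[
N=2,\qquad\Theta=\frac{8\kappa}{\Lambda(1+\e)}\le\frac K{1+\e_-}.
\]
Lemma~\ref{sides}(a) and \eqref{amgm} give
\begin{align*}
G&\le\frac{K(1+c)}{1+\delta c}-(1-k)c-1-k\\
&\le K-1-k+\frac1\delta\Big(\sqrt{K(1-\delta)}-\sqrt{1-k}\Big)^{2}.
\end{align*}
This time we find:
\[
\begin{array}{c|cc|ccc}
[\e_-,\e_+]&t&r&\Theta\le&G\le&\Sigma\ge\\\hline
[0.50,\,0.60]&1.082&0.527&0.9868&0.020&0.029\\
{}[0.60,\,0.75]&1.092&0.432&0.9337&0.051&0.100\\
{}[0.75,\,0.82]&1.098&0.371&0.8584&0.146&0.167
\end{array}
\]
Again $\Theta<1$ and $G<\Sigma$ in every row.

\subsection*{Case 4: $\e>0.82$}
By \eqref{area}, $\sum\cot\alpha_j=\sqrt3/h>3.02$. Suppose $\alpha_2\le75^\circ$. Then the angles are majorized by $(84^\circ,75^\circ,21^\circ)$, and convexity of the cotangent gives $\sum\cot\alpha_j<2.98$, which is impossible. So $\alpha_1\ge\alpha_2>75^\circ$.

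The angles are always majorized by $(84^\circ,84^\circ,12^\circ)$, and $\log\sin$ is concave. Hence
\[
|T|=2\sin\alpha_1\sin\alpha_2\sin\alpha_3\ge2\sin^284^\circ\sin12^\circ>0.411 .
\]
As $|\Omega|<1.821$, we may take $r=0.225$.

Let $v$ be the linear function that equals $-2$ on the shortest side and $4$ at the opposite vertex. The altitude to that side is $H=2\sin\alpha_1\sin\alpha_2>1.866$. Thus $\Theta=18/(\Lambda H^2)<1$ and $\Sigma>0$.

On the shortest side, Lemma~\ref{sides}(a) applies with $x_1=0$ and $x_2^2=2$, and gives $G<0$. On the other two sides it applies with $x_1^2=3/2$ and $x_2^2=1/2$. There $\rho<3/(4\sin^275^\circ)<0.804$, so that
\[
G\le\frac32(1.368\times0.804-1)-\frac12\cdot\frac{0.45}{1.45}<0 .
\]
This final contradiction completes the proof of Theorem~\ref{main}.

\medskip
For Corollary~\ref{three}, place the origin at the center of the smallest enclosing disk. Then
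\[
\sum_{i<j}|z_i-z_j|^2=3\sum_i|z_i|^2-\Big|\sum_iz_i\Big|^2\le9R^2 ,
\]
and the inequality follows from the theorem. Equality requires $\Omega$ to be an equilateral triangle, and the $z_i$ to lie on its circumcircle and sum to zero. That is, the $z_i$ must be its three vertices. The converse is clear.

\section{\bf Discussion and open problems}

The bounds on $\mu_1S^2$ and $\mu_1R^2$ extend to all convex domains with the equilateral triangle as the only maximizer. For the perimeter the situation is different, because the square and the equilateral triangle both have $\mu_1L^2=16\pi^2$. The following question originates in \cite[Problem 9.2]{LS09}, and is stated as a conjecture in \cite{HLL}.

\begin{problem}
Is $\mu_1L^2\le16\pi^2$ for all convex plane domains?
\end{problem}

We do not settle this problem. Theorem~\ref{main} gives a positive answer whenever $L\le3\sqrt3\,R$, with no symmetry assumption. That class contains every triangle, but it does not contain the square.

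Theorem~\ref{main} and Cheng's bound \eqref{cheng} are both sharp, and neither implies the other. The excess inequality for triangles in \cite[Theorem 3.3]{LS09} suggests a common strengthening, based on the excess $D^2-3R^2$ in Jung's inequality.

\begin{problem}
Let $\delta=\Lambda/j_{0,1}^2-1\simeq0.011$. Is
\[
\mu_1\cdot\big(R^2+\delta(D^2-3R^2)\big)\le\frac{16\pi^2}{27}
\]
for all convex plane domains?
\end{problem}

Collapsing obtuse isosceles triangles show that no larger $\delta$ is possible.

Finally, one may ask for the supremum of $\mu_1R^2$ among convex bodies in higher dimensions. Our argument does not carry over directly, since it relies on explicit eigenfunctions and on the decomposition of concave functions of one variable into tents.

\begin{thebibliography}{99}

\bibitem{BB} R. Ba\~nuelos and K. Burdzy, \emph{On the ``hot spots'' conjecture of J. Rauch}, J. Funct. Anal. 164 (1999), 1--33.

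\bibitem{BGH} D. Bucur, A. Gentile and A. Henrot, \emph{Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex domains}, arXiv:2604.13246.

\bibitem{CFHLLS} L. Cavallina, K. Funano, A. Henrot, A. Lemenant, I. Lucardesi and S. Sakaguchi, \emph{Two extremum problems for Neumann eigenvalues}, arXiv:2312.13747.

\bibitem{C75} S. Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{DS} G. Dai and Y. Sun, \emph{Sharp Neumann eigenvalue means on triangles}, arXiv:2609.38953.

\bibitem{EO} R. Endo and B. Osting, \emph{Maximizing the fundamental Laplace--Neumann eigenvalue on quadrilaterals}, arXiv:2609.02784.

\bibitem{HLL} A. Henrot, A. Lemenant and I. Lucardesi, \emph{An isoperimetric problem with two distinct solutions}, arXiv:2210.17225.

\bibitem{K99} P. Kr\"oger, \emph{On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space}, Proc. Amer. Math. Soc. 127 (1999), 1665--1669.

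\bibitem{LS09} R. S. Laugesen and B. A. Siudeja, \emph{Maximizing Neumann fundamental tones of triangles}, J. Math. Phys. 50 (2009), 112903; arXiv:0907.1562.

\bibitem{LR} C. L\'ena and J. Rohleder, \emph{Estimates for the lowest Neumann eigenvalues of parallelograms and domains of constant width}, arXiv:2305.11799.

\bibitem{LX} S. Luo and B. Xie, \emph{The regular $N$-gon maximizes first positive Neumann eigenvalue among simple polygons with at most $N$ sides and fixed area}, arXiv:2611.26729.

\bibitem{S54} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{W56} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}

\end{document}
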